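\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\mc}{\mathcal}
\newcommand{\Lj}{{}^{L}\!j}
\newcommand{\sco}{\mathrm{sc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
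\DeclareMathOperator{\Tran}{Tran}

\title{Twisted endoscopic transfer of supercuspidal $L$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the twisted endoscopic transfer of Kaletha's supercuspidal $L$-packets for an arbitrary reductive $p$-adic group and an arbitrary pinned automorphism of finite order, with $p$ large.
When the transferred parameter is discrete, we prove the twisted endoscopic character relation, with no regularity condition on the parameter or on the endoscopic datum.
When it is not discrete, we prove that the transfer only involves representations whose Fargues--Scholze parameter is the predicted one on inertia.
We show that the transfer is induced from a twisted Levi subgroup of type $A$, on which it is controlled by a rigidity property of commuting pairs in the dual group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
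\tableofcontents

\section{Introduction}

Let $\G$ be a connected reductive group over a $p$-adic field $F$.
The local Langlands correspondence should divide the irreducible representations of $G=\G(F)$ into finite sets $\Pi_\phi$ indexed by $L$-parameters, in a way compatible with twisted endoscopy.
This compatibility defines the correspondence for classical groups \cite{Art13}, and it contains cyclic base change.
On the other hand, for $p$ not too small, Kaletha \cite{Kal19a,Kal19b} has attached an explicit packet to every \emph{supercuspidal} parameter, that is, to every discrete parameter which is trivial on $\mathrm{SL}_2(\mathbb{C})$.
Our aim is to find out how these packets behave under twisted endoscopic transfer.

Let $\theta$ be a pinned automorphism of finite order of the quasi-split form of $\G$, and $\tilde\G$ an associated twisted space (Section \ref{sec:notation}).
Let $(\bH,\mc H,s,\xi)$ be an elliptic endoscopic datum for $(\G,\theta)$.
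Consider a parameter $\phi\colon W_F\to\mc H\subset{}^L\G$ such that the resulting parameter $\phi_\bH$ of $\bH$ (or of a $z$-extension) is supercuspidal.
The transfer of the stable character $S\Theta_{\phi_\bH}$ of Kaletha's packet is the function
\[
\Theta_{\phi,s}(\delta)=\sum_{\gamma\in H/\mathrm{st}}\Delta(\gamma,\delta)\,\frac{|D_H(\gamma)|^{1/2}}{|D_{\tilde G}(\delta)|^{1/2}}\,S\Theta_{\phi_\bH}(\gamma)
\]
on the strongly regular semisimple elements of $\tilde G$.
Here $\Delta$ is the Kottwitz--Shelstad transfer factor without $\Delta_{\mathrm{IV}}$, and $D$ denotes the Weyl discriminant.
We assume throughout that $p>Ne_F$, where $e_F$ is the ramification index of $F/\mathbb{Q}_p$ and $N$ depends only on the absolute rank of $\G$.

\begin{thm}\label{thm:A}
Suppose that $\phi$ is discrete as a parameter of $\G$.
Then there are constants $c_{\tilde\pi}$ such that, for every strongly regular semisimple $\delta\in\tilde G$,
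\[
\Theta_{\phi,s}(\delta)=\sum_{\pi}c_{\tilde\pi}\,\Theta_{\tilde\pi}(\delta).
\]
Here $\pi$ runs over the $\theta$-stable members of Kaletha's packet $\Pi_\phi$, and $\tilde\pi$ is an extension of $\pi$ to $\tilde G$.
\end{thm}

In general $\phi$ is not discrete, and its restriction to the inertia group $I_F$ may even be trivial.
The function $\Theta_{\phi,s}$ is still a finite combination of twisted characters \cite[XI.4]{MW16}.
Cotner and Feng \cite{CF26a} attach an explicit \emph{inertial parameter} $I_F\to{}^L\G$ to every supercuspidal representation, and hence to every irreducible one.
They show that it is the restriction of the Fargues--Scholze parameter \cite[Theorem 10.1.1]{CF26b}.

\begin{thm}\label{thm:B}
Without any assumption on $\phi$ as a parameter of $\G$, every representation occurring in $\Theta_{\phi,s}$ has inertial parameter $\phi|_{I_F}$.
\end{thm}

For example, let $\bH$ be quasi-split, $E/F$ cyclic, and $\G=\mathrm{Res}_{E/F}\bH$.
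Theorem \ref{thm:A} gives Shintani's identity between $\Pi_{\phi_\bH}$ and $\Pi_{\phi_\bH|_{W_E}}$ whenever $\phi_\bH|_{W_E}$ is discrete.
Theorem \ref{thm:B} applies to the base change of every supercuspidal packet.

The starting point of this paper is the work of Oi \cite{Oi25,Oi26}.
He proved Theorem \ref{thm:A} on the elliptic set when $\phi$ is toral, $\theta$ is an involution, and either $\G=\mathrm{GL}_n$ or the relevant torus splits over an extension of odd ramification index.
He also raised the problem of treating all non-singular packets.
For $\theta=1$, Kaletha \cite{Kal19a} treated toral parameters, and Fintzen--Kaletha--Spice \cite{FKS23} treated the elements $s$ in the maximal torus $\hat\bT\subset\hat\G$ attached to $\phi$.
For real groups see \cite{Mez13,KM26}.

These $p$-adic arguments compare the two sides torus by torus.
This is possible only if $\tilde s=s\hat\theta$ preserves a Borel subgroup containing $\hat\bT$, and that can fail even for regular $\phi$.
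For instance, take $\G$ to be the unramified $\mathrm{U}(2)$ with its outer involution, and $\phi$ self-dual with inertia acting through $\mathrm{diag}(1,-1)$.
Then $\tilde s$ inverts $\hat\bT$.
The packet is built from an unramified torus, whereas $\bH$ is a ramified one.

We therefore replace the torus by a twisted Levi subgroup $\bL\subset\G$ attached to the pair $(\phi,\tilde s)$.
The proof has four steps.
\begin{enumerate}
\item We extend the Heisenberg--Weil representation of Yu's construction \cite{Yu01} to the twisted space, so that its character produces the factor $\Delta_{\mathrm{II}}$.
The necessary sign computation is a statement about unitary groups, in which the order of $\theta$ and the types of restricted roots play no role.
\item We prove a twisted character formula for a combination of Yu's construction and Lusztig induction from $\tilde\bL$.
\item We show that transfer commutes with a Fourier transform along the topologically unipotent directions.
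It follows that $\Theta_{\phi,s}$ is induced from $\tilde\bL$ in the sense of (2).
\item On $\hat\bL_{\ad}$, tame inertia and $\tilde s$ have no common fixed vector.
Such a pair generates a finite Heisenberg group in each simple factor, and is rigid.
This identifies the inducing representations from two equivariance properties, without computing their characters.
\end{enumerate}

Several ideas come from earlier work.
The sign in (1) is a version for disconnected groups of the character of \cite{FKS23}, where the spinor norm first appears.
Fintzen and Kaletha \cite{FK26} have recently explained that character by means of Weil indices.
The formula in (2) is modelled on \cite{Bou87,DR09}, and uses Waldspurger's spaces $FC$ \cite{Wal19}.
Step (3) streamlines the descent arguments of \cite{Kal15,Oi26} and rests on \cite{Wal08,Ngo10}.
The pairs in (4) are studied in \cite{BFM02}, and Levi subgroups of type $A$ play a similar role for finite groups in \cite{Bon06}.

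We do not identify the constants $c_{\tilde\pi}$ with character values of the centralizer of $\phi$.
In Theorem \ref{thm:B} we do not determine the image of Frobenius.
As in \cite{Oi26}, we do not allow a further twist by a character of $G$.

\medbreak
\noindent{\bfseries Organization of this paper.}\quad
Sections \ref{sec:notation} and \ref{sec:packets} contain notation and recollections.
Steps (1) and (2) occupy Sections \ref{sec:Weil} and \ref{sec:TCF}.
Step (3) is carried out in Sections \ref{sec:endo} and \ref{sec:Levi}, and step (4) in Section \ref{sec:rigid}.
The theorems are deduced in Section \ref{sec:TECR}.

\section{Notation and assumptions on $p$}\label{sec:notation}

\subsection{Notation}
Let $\mf p$, $\varpi$ and $k$ be the maximal ideal, a uniformizer and the residue field of $F$, with $\val(\varpi)=1$.
Let $\Gamma\supset W_F\supset I_F\supset P_F$ be the Galois, Weil, inertia and wild inertia groups.
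Fix $u\in I_F$ generating $I_F/P_F$ topologically.
Fix a character $\psi$ of $F$ which is trivial on $\mf p$ but not on the integers.

Boldface letters denote algebraic groups, italic letters their $F$-points, and fraktur letters their Lie algebras.
We write $\bZ_\G$ for the center and $\G_\delta$ for a connected centralizer.
Let $\G^*$ be quasi-split, with a pinned $F$-automorphism $\theta$ of finite order.
We twist $\G^*$, $\G^*\theta$ and $\G^*\rtimes\langle\theta\rangle$ by a cocycle with values in $\G^*/\bZ_{\G^*}^\theta$, and obtain $\G$, $\tilde\G$ and $\G^\dagger$.
We assume $\tilde G\ne\varnothing$.

Points are taken in the reduced building of $\G$.
For a twisted Levi subgroup $\bM$, we write $\mc B(\bM)$ for the image of its enlarged building, $M(x)$ for the stabilizer of $x$, and $M_{x,t}$, $\mf m_{x,t}$ for the Moy--Prasad filtrations.
Integrals over compact groups are taken with total mass $1$.

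\subsection{Assumptions on $p$}
We take $N$ so large that the results quoted below hold for all groups that occur, and that the following statements are true.
All tori are tame.
The orders of $\theta$, of Weyl groups, and of the relevant component groups and isogenies are prime to $p$.
The exponential identifies topologically nilpotent with topologically unipotent elements.
It and the Campbell--Hausdorff series preserve the lattices that we use.
Finally, there is a $\G^\dagger$-invariant symmetric form $B$ on $\mf g$ such that $\mf g_{x,t}$ and $\mf g_{x,(-t)+}$ are dual under $\psi\circ B$.

Let $\Lambda\subset Z_\G$ be the lattice of values at $\varpi$ of the $F$-rational central cocharacters.
An element of $G^\dagger$ is \emph{bounded} if it is compact modulo $\Lambda$.
It is \emph{topologically semisimple} if it has finite prime-to-$p$ order modulo $\Lambda$.
The letters $\eta$ and $\epsilon$ always denote topologically semisimple elements.
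A bounded element is uniquely of the form $\eta\exp Y$ with $Y\in\mf g_\eta$ topologically nilpotent, and $|D_{\tilde G}(\eta\exp Y)|=|D_{G_\eta}(Y)|$.
An invariant distribution on the bounded set is determined by its pull-backs along the maps $Y\mapsto\eta\exp Y$.
The fixed points of $\eta$ form the building of $\G_\eta$ \cite{PY02}.
For $X\in\mf g_\eta$ we put
\[
\eta[X]=\eta\exp(p^{2m}X)\qquad(m\gg0).
\]
Nothing below depends on $m$.

For a $B$-nondegenerate subspace $\mf v$, let $\gamma(\mf v)$ be its Weil index.
If the lattice function $t\mapsto\mf v\cap\mf g_{x,t}$ is self-dual, this is the normalized Gauss sum of its graded piece of degree $0$.
The Fourier transform of a measure $\mu$ is $\hat\mu(Y)=\int\psi(B(Z,Y))\,d\mu(Z)$.
For semisimple $X$, let $\beta_X$ be the measure on the rational orbit of $X$ which is self-dual for $\psi(B(X,[\cdot,\cdot]))$.
For regular $X$, the function $\hat\iota_X=|D|^{1/2}\hat\beta_X$ is the normalized Fourier transform used in \cite{Wal97,Kal19a}.

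\section{Kaletha's supercuspidal $L$-packets}\label{sec:packets}

\subsection{$\chi$-data}\label{subsec:chi}
Let $\bC\subset\G$ be a torus and $R$ a set of nonzero weights of $\bC$ on $\mf g$, stable under $\Gamma\times\{\pm1\}$.
Let $\mf v$ be the sum of the corresponding weight spaces.
Given $\chi$-data $\chi_\lambda\colon F_\lambda^\times\to\mathbb{C}^\times$ for $R$, we put
\[
\Delta_{\mf v}(\delta)=\prod_{\lambda\in R/\Gamma}\chi_\lambda\bigl(\det(\delta-1\mid\mf g_\lambda)\bigr)
\]
for $\delta\in G^\dagger$ which centralizes $\bC$ and fixes no nonzero vector in $\mf v$.
We can \emph{inflate} $\chi$-data to the weights of a larger torus by composing with norm maps.
This does not change $\Delta_{\mf v}$.
We only use minimally ramified $\chi$-data \cite[Definition 4.6.1]{Kal19a} and their inflations.
They are tame and trivial on $p^2$.

For a maximal torus $\bT$, a set of $\chi$-data gives an $L$-embedding $\Lj_{\bT,\G}$ \cite{LS87}, and $\Delta_{\mf g/\mf t}$ is a constant multiple of $\Delta_{\mathrm{II}}^{\mathrm{abs}}$.
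Write $\phi_\vartheta$ for the parameter of a character $\vartheta$.
If $\Lj_{\bT,\G}\circ\phi_\vartheta$ is fixed, then $\vartheta\Delta_{\mathrm{II}}^{\mathrm{abs}}$ does not depend on the $\chi$-data \cite[\S4.6]{Kal19a}.
For a twisted Levi subgroup $\bM$, a set of $\chi$-data for the weights of $\bZ_\bM^\circ$ gives an $L$-embedding $\Lj_{\bM,\G}$.
If $\bT\subset\bM$ and the $\chi$-data outside $\bM$ are inflated from these, then by \cite[\S6.2]{Kal19c} we have, up to conjugacy,
\begin{equation}\label{eq:factor}
\Lj_{\bT,\G}=\Lj_{\bM,\G}\circ\Lj_{\bT,\bM}.
\end{equation}

\subsection{Packets and their characters}\label{subsec:packets}
Let $\phi$ be a supercuspidal parameter of $\G$.
By \cite[\S4.1]{Kal19b}, the group $\phi(P_F)$ lies in a torus, and its centralizer $\hat\G^0$ is a Levi subgroup.
Moreover $\Cent(\phi(I_F))^\circ$ is a torus, whose centralizer $\hat\bT$ in $\hat\G^0$ is a maximal torus.
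The action of $\phi$ on $\hat\bT$ defines an $F$-torus $\bT$, and $\phi=\Lj_{\bT,\G}\circ\phi_\vartheta$ for a non-singular character $\vartheta$.

Each $F$-rational admissible embedding $j\colon\bT\to\G$ gives a supercuspidal representation $\pi_j$ of finite length, by the twisted Yu construction of \cite{FKS23}.
The packet $\Pi_\phi$ consists of the constituents of the $\pi_j$.
For quasi-split $\G$ one has $S\Theta_\phi=\sum_j\Theta_{\pi_j}$, where $j$ runs over the $G$-conjugacy classes.

\begin{thm}[{\cite[Theorem 4.3.5]{FKS23}}]\label{thm:FKS}
Let $X\in\mf t$ satisfy $\vartheta(\exp Y)=\psi(B(X,Y))$ for $Y\in\mf t_{0+}$, and $\val\alpha(X)\le0$ for all roots $\alpha$.
Then $\Theta_{\pi_j}$ is supported on the bounded set, and
\[
\Theta_{\pi_j}(\eta\exp Y)=c\sum_{j'}\vartheta(j'^{-1}\eta)\,\Delta_{\mf g/\mf t}(\eta[j'X])\,\gamma(\mf g_\eta)\,\hat\beta_{j'X}(Y).
\]
The sum is over the $G_\eta$-classes of $G$-conjugates $j'$ of $j$ whose image contains $\eta$.
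The constant $c\ne0$ is independent of $j$ and $\eta$, and depends only on $X+\mf t_{0+}$.
\end{thm}

In \cite{FKS23} the formula contains the Kottwitz sign of $\G_\eta$ and a root number.
By Kottwitz's formula \cite[Lemma 4.8, Theorem 4.10]{Kal15}, their product is a constant times $\gamma(\mf g_\eta)$ times the contribution of the roots of $\G_\eta$ to $\Delta_{\mathrm{II}}^{\mathrm{abs}}(\eta[j'X])$.
This gives the form above, for any nondegenerate invariant $B$; see the end of the proof of \cite[Theorem 6.3.4]{Kal19a}.

\section{Heisenberg--Weil representations in twisted spaces}\label{sec:Weil}

\subsection{Frames}
\begin{defn}
A \emph{frame} consists of $F$-tori $\bC_+\subset\bC$ in $\G$, an element $X_+$ in the Lie algebra of $C_+$, and an element $X_0\in\mf c_0$, with the following property.
For each nonzero weight $\lambda$ of $\bC$ on $\mf g$, we have $\val\lambda(X_+)<0$ if $\lambda|_{\bC_+}\neq0$, and $\val\lambda(X_0)=0$ otherwise.
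\end{defn}

In this section and the next we fix a frame, and minimally ramified $\chi$-data for the nonzero weights of $\bC_+$.
Put $X=X_++X_0$.
Let $\G^0\supset\bL$ be the centralizers of $\bC_+$ and $\bC$ in $\G$.
Define $\G^{0,\dagger}$, $\bL^\dagger$ and $\tilde\bL$ in the same way.
Let $\mf n$ and $\mf m$ be the orthogonal complements of $\mf g^0$ and $\mf l$.

There is a unique character $\psi_+$ of $G^0$ of $p$-power order such that $\psi_+(\exp Y)=\psi(B(X_+,Y))$, and which factors through $(\G^0/\G^0_{\mathrm{der}})(F)$ and kills there the values of rational cocharacters at $\varpi$.
It extends uniquely to a character of $G^{0,\dagger}$ of $p$-power order.
This extension is trivial on topologically semisimple elements.

Put $\mf g(0)=\mf g^0$.
For $r>0$, let $\mf g(r)$ be the sum of the weight spaces with $\val\lambda(X_+)=-r$.
For $x\in\mc B(\G^0)$ define
\[
\mf k_t=\bigoplus_{r\ge0}\mf g(r)_{x,t+r/2},\qquad \mf k=\mf k_0,\qquad\mf k^1=\mf g^0_{x,0+}\oplus(\mf n\cap\mf k),\qquad V=\mf k^1/\mf k_{0+}.
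\]
Then $[\mf k_t,\mf k_{t'}]\subset\mf k_{t+t'}$, and $V$ is a symplectic $k$-space under $B(X_+,[\cdot,\cdot])$.
Put $K^1=\exp\mf k^1$, $K^\dagger=G^{0,\dagger}(x)K^1$, $K=K^\dagger\cap G$ and $\tilde K=K^\dagger\cap\tilde G$.

Let $\omega_V$ be the Weil representation of $\mathrm{Sp}(V)$.
We use the following facts \cite{Ger77,Tho08}.
Its character is multiplicative in orthogonal sums, and its values have positive fourth power.
If $g-1$ is invertible, then
\begin{equation}\label{eq:Weil}
\tr\omega_V(g)=\sgn_k\bigl((-1)^{\dim V/2}\det(g-1)\bigr).
\end{equation}
Hence $\tr\omega_V(\eta)=w_x(\eta)|V^\eta|^{1/2}$ for $\eta\in G^{0,\dagger}(x)$, where the sign $w_x(\eta)$ is given by \eqref{eq:Weil} for the space $(\eta-1)V$.

\subsection{A sign character}
For $\eta\in G^{0,\dagger}$ we put $A(\eta)=\gamma(\mf n^\eta)\,\Delta_{\mf n}(\eta[X_+])$.

\begin{lem}\label{lem:sign}
There is a quadratic character $\varsigma_x$ of $G^{0,\dagger}(x)$ such that $A(\eta)/A(1)=\varsigma_x(\eta)w_x(\eta)$ for all topologically semisimple $\eta\in G^{0,\dagger}(x)$.
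\end{lem}

\begin{proof}
Both $A$ and $w_x$ are products over the orbits of $\Gamma\times\{\pm1\}$ on the weights of $\bC_+$, so we fix one weight $\lambda$.
Put $E=F_\lambda$, $e=e(E/F)$, $a=\lambda(X_+)$, $r=-\val a$ and $W=\mf g_\lambda(E)$.
The group $G^{0,\dagger}(x)$ acts $k_E$-linearly on the graded pieces $\ms W_t$ of $W$, where $t\in\mathbb{R}/e^{-1}\Z$.
Put $\ms W_t'=(\eta-1)\ms W_t$ and $n_t=\dim\ms W_t'$.

If $\lambda$ is asymmetric, it contributes $1$ to $A$.
By \eqref{eq:Weil} it contributes the character $\sgn\det(\eta\mid\ms W_{r/2})$ to $w_x$.

Let $\lambda$ be symmetric.
Then $B$ is the trace of a hermitian form on $W$ for $E/F_{\pm\lambda}$, which pairs $\ms W_t$ with $\ms W_{-t}$.
The conjugate of $a$ is $-a$.
The contribution to $V$ is $\ms W_{r/2}$, and the contribution to $A(\eta)/A(1)$ is
\begin{equation}\label{eq:contrib}
\gamma(\ms W_0')^{-1}\,\chi_\lambda(a)^{-\sum n_t}\,\chi_\lambda\bigl(\det(\eta-1\mid W/W^\eta)\bigr).
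\end{equation}
The determinant is a unit, with reduction $\prod_t\det(\eta-1\mid\ms W_t')$.

Suppose that $E/F_{\pm\lambda}$ is unramified.
Then $\gamma(\ms W_0')=(-1)^{n_0}$, $\chi_\lambda(a)=(-1)^{er}$, and $\sum n_t\equiv n_0+n_{1/2e}\pmod 2$.
So \eqref{eq:contrib} equals $(-1)^{n_{r/2}}$.
By \cite[\S\S3.3, 4.9]{Ger77}, the contribution to $w_x$ is $(-1)^{n_{r/2}}$ times the quadratic character of the norm-one element $\det(\eta\mid\ms W_{r/2})$.

Suppose that $E/F_{\pm\lambda}$ is ramified.
Then $er$ is odd, $\chi_\lambda$ is $\sgn$ on units, and $\chi_\lambda(a)^2=\sgn(-1)$.
The space $\ms W_0$ is orthogonal and $\ms W_{r/2}$ is symplectic.
We split \eqref{eq:contrib} according to $t$.
A pair $\{t,-t\}$ with $t\neq-t$ contributes the character $\sgn\det(\eta\mid\ms W_t)$.
The index $t=r/2$ contributes exactly the sign \eqref{eq:Weil}.
For $t=0$, we have $\gamma(\ms W_0')=\ms g^{n_0}\sgn(\mathrm{disc}\,\ms W_0')$, where $\ms g$ is a normalized Gauss sum and $\ms g^2=\sgn(-1)$.
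So the contribution is
\[
\bigl(\ms g\,\chi_\lambda(a)\sgn(-2)\bigr)^{-n_0}\cdot\sgn\Bigl(\mathrm{disc}(\ms W_0')\det\bigl(\tfrac{1-\eta}2\bigm|\ms W_0'\bigr)\Bigr).
\]
The first factor is $(\pm1)^{n_0}$, hence a fixed power of $\det(\eta\mid\ms W_0)$.
By Zassenhaus's formula, the second is the sign of the spinor norm of $\eta$ on $\ms W_0$.
Both are characters of the orthogonal group.
\end{proof}

\subsection{The representation $\kappa$}
Let $K^1$ act by the Heisenberg representation on which $\exp\mf k_{0+}$ acts by $\exp Y\mapsto\psi(B(X_+,Y))$.
Let $G^{0,\dagger}(x)$ act on the same space by $\varsigma_x\psi_+\omega_V$.
Together these define a representation $\kappa=\kappa_x$ of $K^\dagger$.
Without the factor $\varsigma_x$, its restriction to $K$ is the representation used in Yu's construction; see \cite[\S2.5]{Fin21}.

\begin{lem}\label{lem:Kirillov}
For $\eta\in G^{0,\dagger}(x)$ and topologically nilpotent $Y\in\mf k^\eta$, we have
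\[
\tr\kappa(\eta\exp Y)=\frac{A(\eta)}{A(1)}\,|V^\eta|^{1/2}\int_{K^{1,\eta}}\psi\bigl(B({}^hX_+,Y)\bigr)\,dh.
\]
\end{lem}

\begin{proof}
Write $Y=Y_0+Y'\in\mf g^0\oplus\mf n$, and factor $\kappa$ according to $V=V^\eta\oplus(\eta-1)V$.
On the second factor, $\eta\exp Y$ acts through $\eta\exp Y_0$.
Its trace there is $w_x(\eta)$, because \eqref{eq:Weil} only depends on the semisimple part.
By Lemma \ref{lem:sign} we are reduced to $\eta=1$.

Put $n=\ad Y_0\in\mf{sp}(V)$.
Up to the scalar $\psi(B(X_+,Y_0))$, the element $\exp Y$ acts through the element $\exp(n+Y')$ of $\langle\exp n\rangle\ltimes\mathrm{Heis}(V)$.
This is a $p$-group of class less than $p$.
By the orbit method \cite{Kaz77}, the right-hand side is given by the character of an extension of the Heisenberg representation to this group.
At $\exp n$, this extension differs from the Weil extension by a $p$-th root of unity.
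Its trace at $\exp n$ is a positive multiple of a quadratic Gauss sum.
So both traces have positive fourth power, and the root of unity is $1$.
\end{proof}

\section{Twisted character formula}\label{sec:TCF}

\subsection{Cuspidal families}
\begin{defn}\label{defn:family}
A \emph{cuspidal family} on $\tilde L$ assigns a distribution $\mu_\eta$ on $\mf l_\eta$ to each topologically semisimple $\eta\in\tilde L$, so that the following hold.
\begin{enumerate}
\item The family is equivariant under $L$-conjugation, and transforms by a character under translation by $\Lambda$.
Up to these operations, only finitely many $\mu_\eta$ are nonzero.
\item If $\mu_\eta\ne0$, then the center of $\bL_\eta$ is anisotropic modulo $\bZ_\G$.
Moreover $\mu_\eta$ is the product of a Haar measure on $\mf z(\mf l_\eta)_{0+}$ and a distribution $\mu'$ on the derived algebra, where both $\mu'$ and $\hat\mu'$ have topologically nilpotent support.
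\end{enumerate}
\end{defn}

For $y\in\mc B(\bL)^\eta$, let $\varphi_{\eta,y}$ be the measure obtained by averaging $\mu_\eta$ over translations by $\mf l_{\eta,y,0+}$ and restricting to $\mf l_{\eta,y,0}$.
We also regard it as a function on the finite Lie algebra $\mf l_{\eta,y,0:0+}$, where it has nilpotent support.
The next lemma is essentially due to Waldspurger \cite{Wal19}.

\begin{lem}\label{lem:FC}
We have $\varphi_{\eta,y}=0$ unless $y$ is a vertex of the building of $\bL_\eta$.
Moreover $\mu_\eta=\sum_y\varphi_{\eta,y}$, and the sum is finite on each test function.
\end{lem}

\begin{proof}
We may replace $\mf l_\eta$ by its derived algebra $\mf j$, and we drop $\eta$.
The Fourier transform of $\varphi_y$ is obtained from $\hat\mu$ by the same recipe, so it also has nilpotent support.
It is invariant under translation by the center of $\mf j_{y,0:0+}$, because $\varphi_y$ is supported in the derived algebra.
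If $y$ is not a vertex, this center is nonzero, and so $\varphi_y=0$.

Let $y$ be a vertex.
Applying the previous statement to nearby points, we get
\begin{equation}\label{eq:cusp}
\sum_{U\in\ms u}\varphi_y(Z+U)=0\qquad(Z\in\ms p)
\end{equation}
for each proper parabolic subalgebra $\ms p\subset\mf j_{y,0:0+}$ with nilradical $\ms u$.
Fix a point $o$, and a function supported on $\mf j_{o,-t}$ and invariant under $\mf j_{o,t}$.
In an apartment through $o$ and $y$, choose simple roots for $\mf j_{y,0:0+}$ for which $o-y$ is dominant.
If $y$ is far from $o$, one of them takes a value greater than $t$ on $o-y$.
For the corresponding maximal $\ms p$, the image of $\mf j_{o,-t}\cap\mf j_{y,0}$ lies in $\ms p$, and the image of $\mf j_{o,t}\cap\mf j_{y,0}$ contains $\ms u$.
So $\varphi_y$ kills the function, which proves the finiteness.

Equation \eqref{eq:cusp} also shows that $\varphi_y$ kills the functions on $\mf j_{o,0}/\mf j_{o,0+}$ whenever $o\ne y$.
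Hence $\nu=\mu-\sum_y\varphi_y$ kills these functions for all $o$.
It is invariant and has topologically nilpotent support.
By DeBacker's homogeneity theorem \cite[Theorem 2.1.5]{DeB02}, such a distribution kills $C_c(\mf j/\mf j_{o,0+})$ for all $o$.
Thus $\hat\nu$ vanishes on $\bigcup_o\mf j_{o,0}$.
This set contains the support of $\hat\nu$, so $\nu=0$.
\end{proof}

For $y\in\mc B(\bL)$, we define a function on $\tilde L(y)$ by
\[
f_y(\eta\exp Y)=\hat\varphi_{\eta,y}(Y).
\]
Topologically semisimple elements which are congruent modulo $L_{y,0+}$ are conjugate under this group.
So $f_y$ is an $L(y)$-invariant function on $\tilde L(y)/L_{y,0+}$.
It is therefore a finite combination of twisted characters of irreducible representations of $L(y)/L_{y,0+}$, which we say \emph{occur} in $f_y$.
Up to $L$-conjugacy, only finitely many $f_y$ are nonzero.

\subsection{Lusztig induction}
Assume $\tilde L(y)\neq\varnothing$.
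Put $\ms G=G^0(y)/G^0_{y,0+}$ and $\ms L=L(y)/L_{y,0+}$, and define $\ms G^\dagger$, $\ms L^\dagger$ and $\tilde{\ms L}$ similarly.
Let $\ms G^\circ\supset\ms L^\circ$ be the reductive quotients of the parahoric subgroups.
Then $\ms L^\circ$ is the centralizer of the reduction of $X_0$.
It is also the centralizer of the reduction of the maximal unramified subtorus of $\bC$.
A generic cocharacter of this torus defines a parabolic subgroup with Levi factor $\ms L^\circ$, normalized by $\ms L^\dagger$.
So $\ms L^\dagger$ acts by conjugation on the associated Deligne--Lusztig variety $\ms Y$.

For a representation $\rho$ of $\ms L^\dagger$, put
\[
R^i(\rho)=\Ind_{\ms G^\circ(k)\ms L^\dagger}^{\ms G^\dagger}\bigl(H^i_c(\ms Y)\otimes_{\ms L^\circ(k)}\rho\bigr),\qquad R=\sum_i(-1)^iR^i.
\]
We use the same notation without daggers.
For a class function $f$ on $\tilde{\ms L}$, and a unipotent $v$ commuting with $\eta$, the character formula \cite[Proposition 2.6]{DM94} reads
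\begin{equation}\label{eq:DM}
R(f)(\eta v)=\sum_{\substack{g\in\ms L\backslash\ms G\\ \eta'={}^g\eta\in\tilde{\ms L}}}\frac{|\ms L^\circ_{\eta'}(k)|}{|\ms G^\circ_{\eta'}(k)|}\,R_{\ms L^\circ_{\eta'}}^{\ms G^\circ_{\eta'}}\bigl(f(\eta'\,\cdot)\bigr)({}^gv).
\end{equation}

\subsection{The formula}
Let $\mu$ be a cuspidal family.
For $\eta\in\tilde L$, let $X+\mu_\eta$ be the translate of $\mu_\eta$ by $X$, and define a distribution on $\mf g_\eta$ by
\[
\nu_\eta=\int_{G_\eta/L_\eta}h_*(X+\mu_\eta)\,d\beta_X(h).
\]
For $\eta\in\tilde G$ and topologically nilpotent $Y\in\mf g_\eta$, put
\[
I(\mu)(\eta\exp Y)=\sum_{\substack{g\in L\backslash G/G_\eta\\ \eta'={}^g\eta\in\tilde L}}\gamma(\mf m^{\eta'})\,\Delta_{\mf n}(\eta'[X_+])\,\hat\nu_{\eta'}({}^gY).
\]
We extend $I(\mu)$ by zero outside the bounded set.
For a $K$-invariant function $\Phi$ on $\tilde K$, extended by zero, put $\Ind(\Phi)(\delta)=\sum_{g\in K\backslash G}\Phi({}^g\delta)$.

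\begin{prop}\label{prop:TCF}
As distributions on $\tilde G$,
\[
I(\mu)=A(1)\sum_{y\in L\backslash\mc B(\bL)}\Ind\bigl(R(f_y)\cdot\tr\kappa_y\bigr).
\]
The sums defining $\Ind$ are finite on each test function.
\end{prop}

\begin{proof}
Fix $y$, and put $\Phi=R(f_y)\tr\kappa_y$.
We pull $\Ind(\Phi)$ back along $Y\mapsto\eta\exp Y$ term by term.
Step 3 shows that the resulting sum is finite on each test function, which justifies this and proves the last assertion.

\emph{Step 1.}
For $\eta\in\tilde L(y)$, put $Q_\eta=L_\eta(y)K^{1,\eta}$.
For topologically nilpotent $Y\in\mf k^\eta$, put
\[
\Phi_\eta(Y)=\frac{|\ms L^\circ_{\eta}(k)|}{|\ms G^\circ_{\eta}(k)|}\,R_{\ms L^\circ_\eta}^{\ms G^\circ_\eta}\bigl(f_y(\eta\,\cdot)\bigr)(\exp Y)\,\tr\kappa(\eta\exp Y),
\]
and extend $\Phi_\eta$ by zero.
Now let $\eta\in\tilde G$.
By \eqref{eq:DM}, the pull-back of $\Ind(\Phi)$ is a sum over the $g\in L(y)K^1\backslash G$ with ${}^g\eta\in\tilde L(y)K^1$.
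As $K^1$ is pro-$p$, each coset has a representative with $\eta'={}^g\eta\in\tilde L(y)$, and this is unique up to $L(y)K^{1,\eta'}$.
Moreover $L(y)K^1\cap G_{\eta'}=Q_{\eta'}$, because $\bL\cap\G_{\eta'}$ is the centralizer of a torus and so is connected.
Hence
\begin{equation}\label{eq:step1}
\Ind(\Phi)(\eta\exp Y)=\sum_{\substack{g\in L(y)\backslash G/G_\eta\\ \eta'={}^g\eta\in\tilde L(y)}}\ \sum_{h\in Q_{\eta'}\backslash G_{\eta'}}\Phi_{\eta'}({}^{hg}Y).
\end{equation}

\emph{Step 2.}
Let $\eta\in\tilde L(y)$.
Put $\varphi=\varphi_{\eta,y}$, $K_\eta=(G^0_\eta)_{y,0}K^{1,\eta}$ and $\ms m=(\mf m\cap\mf g^0)^\eta_{y,0:0+}$.
We claim that, for all topologically nilpotent $Y\in\mf g_\eta$,
\begin{equation}\label{eq:step2}
A(1)\Phi_\eta(Y)=\gamma(\mf m^\eta)\Delta_{\mf n}(\eta[X_+])\frac{|V^\eta|^{1/2}}{|\ms m|^{1/2}}\int_{K_\eta}\!\int\psi\bigl(B({}^h(X+Z),Y)\bigr)\,d\varphi(Z)\,dh.
\end{equation}

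For large $p$, Lusztig induction on finite Lie algebras commutes with the unitary Fourier transforms, up to the sign $(-1)^{\mathrm{rk}_k\ms G_\eta^\circ-\mathrm{rk}_k\ms L_\eta^\circ}$ \cite[\S6.2]{Let05}.
This sign is the normalized Gauss sum $\gamma(\ms m)$, since both equal $-1$ to the number of symmetric Frobenius orbits of roots in $\ms m$.
Apply this to $X_0+\varphi$.
Its support consists of elements whose semisimple part has centralizer $\ms L_\eta^\circ$, so its Lusztig induction is the sum of its conjugates.
Its Fourier transform agrees with $\hat\varphi$ on nilpotent elements.
So, for $Y\in\mf k^\eta$, the product of the first two factors of $\Phi_\eta(Y)$ is
\[
\gamma(\ms m)\,|\ms m|^{-1/2}\int_{(G_\eta^0)_{y,0}}\int\psi\bigl(B({}^h(X_0+Z),Y)\bigr)\,d\varphi(Z)\,dh.
\]
Multiply this by the formula of Lemma \ref{lem:Kirillov}.
The group $G^0$ fixes $X_+$, and $K^1$ acts trivially on $\mf k/\mf k^1$.
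So we obtain \eqref{eq:step2} for $Y\in\mf k^\eta$.

It remains to see that the double integral vanishes for $Y\in\mf k_{-t}\smallsetminus\mf k_{(-t)+}$ with $t>0$.
This set is $K_\eta$-stable, so it suffices to integrate over $h=\exp W$ with $W\in\mf k_t^\eta$.
Such $h$ fix the class of $Y$ modulo $\mf k_{(-t)+}$.
If the $\mf l$-component of this class is nonzero, the integral over $Z$ vanishes, since $\varphi$ is invariant under $\mf l_{\eta,y,0+}$.
Otherwise the $\mf m$-component is nonzero.
For fixed $Z$, the integrand is a constant times $\psi(B([W,X+Z],Y))$, because the higher terms in $W$ have valuation at least $t$.
Now $\ad(X+Z)$ maps $\mf m\cap\mf k_t$ onto the dual lattice of $\mf m\cap\mf k_{(-t)+}$.
So this character of $W$ is nontrivial, and the claim follows.

\emph{Step 3.}
The number $|V^\eta|^{1/2}|\ms m|^{-1/2}$ is the self-dual volume of $\mf m\cap\mf k^{1,\eta}$.
That is, it is the $\beta_X$-volume of the $K^{1,\eta}$-orbit of $X$.
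Let us sum the right-hand side of \eqref{eq:step2} over $Q_\eta\backslash G_\eta$.
We get $\gamma(\mf m^\eta)\Delta_{\mf n}(\eta[X_+])$ times the Fourier transform of
\[
\int_{G_\eta/L_\eta}h_*\Bigl(X+\sum_{l\in L_\eta/L_\eta(y)}\varphi_{\eta,ly}\Bigr)d\beta_X(h).
\]
On a given test function, Harish-Chandra's compactness lemma confines $h$ to a compact set.
The sum over $l$ is then finite by Lemma \ref{lem:FC}.

Finally, sum \eqref{eq:step1} over $y$.
The terms which lie above a given double coset $LgG_\eta$ are indexed by the $L_{\eta'}$-orbits in $\mc B(\bL)^{\eta'}$.
By Lemma \ref{lem:FC}, they add up to the corresponding term of $I(\mu)$.
\end{proof}

We now compare $\kappa$ with Kaletha's normalization.
A maximal torus $\bT\subset\G^0$ is \emph{maximally unramified} if it becomes a minimal Levi subgroup over the maximal unramified extension of $F$.
For such a torus we use unramified $\chi$-data inside $\G^0$.
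Outside $\G^0$ we use the inflation of the fixed $\chi$-data.

\begin{cor}\label{cor:compare}
Let $\bT\subset\G^0$ be maximally unramified, and $\vartheta_0$ a depth-zero character of $T$.
Suppose that $\phi=\Lj_{\bT,\G}\circ\phi_{\vartheta_0\psi_+}$ is discrete, and let $y$ be the point of $\bT$.
Then $(\bT,\vartheta_0\psi_+)$ is the pair attached to $\phi$ in Section \ref{subsec:packets}.
The Deligne--Lusztig cohomology $R^i(\vartheta_0)$ is nonzero for exactly one $i$.
For this $i$, the representation $\cInd_K^G(R^i(\vartheta_0)\otimes\kappa_y)$ has finite length, and has the same constituents as $\pi_j$, where $j$ is the inclusion.
\end{cor}

\begin{proof}
The centralizer of $\phi(P_F)$ is $\hat\G^0$, and $\phi(I_F)$ preserves a Borel subgroup of it containing $\hat\bT$.
So $\hat\bT^{I_F,\circ}$ is a maximal torus of the torus $\Cent(\phi(I_F))^\circ$ \cite{Ste68}.
This gives the first assertion.
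Thus $\vartheta_0$ is non-singular, and the second assertion follows from \cite[9.7, 9.9]{DL76}.

Apply Proposition \ref{prop:TCF} with $\theta=1$.
We keep $\bC_+$ and $X_+$, hence $\kappa$.
We take $\bC=\bT$ and any $X_0\in\mf t_0$ with regular reduction.
We take for $\mu_\eta$ the Haar measure of mass $\vartheta_0(\eta)$ on $\mf t_{0+}$, so that $f_y=\vartheta_0$.
The roots of $\G^0$ contribute $1$ to $\Delta_{\mf g/\mf t}(\eta[X])$.
So Theorem \ref{thm:FKS}, averaged over $X+\mf t_{0+}$, says that $I(\mu)$ is a nonzero multiple of $\Theta_{\pi_j}$.
By the finiteness in Proposition \ref{prop:TCF}, the compact induction is admissible, and its character is a nonzero multiple of $I(\mu)$.
\end{proof}

\section{Framework of twisted endoscopy}\label{sec:endo}

\subsection{Transfer factors}\label{subsec:factors}
We regard $\mc H$ as a subgroup of ${}^L\G$ which commutes with $\tilde s=s\hat\theta$.
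It contains $1\rtimes P_F$, since $\pi_0(\hat\G^{\tilde s})$ has order prime to $p$.
We choose a tame $z$-pair $(\bH_1,\xi_1)$ with $\xi_1$ the identity on $P_F$.
This is possible because $H^2(W_F/P_F,-)$ vanishes on finite $p$-groups.
Elements of $H$ are tacitly lifted to $H_1$, and $\mf h$ is regarded as a direct factor of $\mf h_1$.
The products that we write do not depend on the lifts.
We use the factor $\Delta'$ of \cite{KS12}, and the form on $\mf h$ induced by $B$.

A maximal torus $\bS_\bH$ of $\bH$ determines an $F$-torus $\bS$ with an automorphism $\theta$, such that $\bS_\theta=\bS_\bH$ and $\hat\bS=\Cent_{\hat\G}(\hat\bS_\bH)$.
Put $\bS^\natural=\bS^{\theta,\circ}$.
For an $F$-rational admissible embedding $j\colon\bS\to\G$, let $\tilde S_j$ be the set of elements of $\tilde G$ which act on $j(\bS)$ by $\theta$.
Let $N_j\colon\tilde S_j\to S_\bH$ be the norm map.
Choose $\chi$-data for the nonzero weights of $\bS^\natural$, with $\chi_{2\lambda}=\chi_\lambda$.
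They give $\chi$-data for $\bS_\bH$ and, by inflation, for $\bS$.

\begin{lem}\label{lem:factor}
Let $\vartheta_\bH$ and $\vartheta$ be characters of $S_\bH$ and $S$, such that $\Lj_{\bS_\bH,\bH}\circ\phi_{\vartheta_\bH}$ transfers to $\Lj_{\bS,\G}\circ\phi_\vartheta$.
There is a function $\tilde\vartheta_j$ on $\tilde S_j$ such that $\tilde\vartheta_j(j(t)\delta)=\vartheta(t)\tilde\vartheta_j(\delta)$ and, for strongly regular $\delta$,
\[
\Delta(N_j\delta,\delta)\,\Delta_{\mf h/\mf s_\bH}(N_j\delta)\,\vartheta_\bH(N_j\delta)=\tilde\vartheta_j(\delta)\,\Delta_{\mf g/\mf s}(\delta).
\]
If $g\in\G_\sco(\bar F)$ is such that $z_\sigma=g^{-1}\sigma(g)$ lies in $j(\bS_\sco^\theta)$, then
\begin{equation}\label{eq:kappa}
\tilde\vartheta_{{}^gj}({}^g\delta)=\langle z,s\rangle\,\tilde\vartheta_j(\delta),
\end{equation}
where $\langle\,,\rangle$ is the Tate--Nakayama pairing, suitably normalized.
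\end{lem}

\begin{proof}
We use the definitions in \cite[\S4]{KS99}.
The factor $\Delta_{\mathrm I}$ is constant on $\tilde S_j$.
In the notation used there, $\det(\delta-1\mid\mf g_\lambda)$ is $\pm(N\alpha(\delta^*)-1)$ for restricted roots of types $1$ and $2$, and $\pm(N\alpha(\delta^*)+1)$ for type $3$.
So $\Delta_{\mathrm{II}}$ is a constant multiple of $\Delta_{\mf g/\mf s}/\Delta_{\mf h/\mf s_\bH}$.

Replacing $\delta$ by $j(t)\delta$ multiplies $\Delta_{\mathrm{III}}$ by a character of $t$.
The parameter of this character is the ratio of $\Lj_{\bS_\bH,\bH}$ to the Langlands--Shelstad embedding ${}^L\bS_\theta\to\hat\G^{\hat\theta,\circ}\rtimes W_F$.
This is shown in \cite[\S10.3]{Oi26} by functoriality of the pairing, which applies to any $\theta$.
The latter embedding is the restriction of $\Lj_{\bS,\G}$.
Indeed, the Tits lifts agree for a suitable pinning; each coroot of $\hat\G^{\hat\theta,\circ}$ is the sum of the coroots of $\hat\G$ above the corresponding ray; and the Langlands--Shelstad cochain is compatible with inflation \cite[\S\S5, 6.2]{Kal19c}.
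So the character is $\vartheta/\vartheta_\bH$.
Finally, \eqref{eq:kappa} is \cite[Theorem 5.1.D]{KS99}.
\end{proof}

\subsection{Transfer and Fourier transform}
For a stable function $\Phi$ on $H$, put $\Tran\Phi(\delta)=\sum_\gamma\Delta(\gamma,\delta)\Phi(\gamma)$.
Let $a$ be an invariant function on the pairs $(\eta,X)$ with $X\in\mf g_\eta$, supported on $X$ in a single regular semisimple stable class of $\mf g$.
Put
\[
\mc Fa(\eta\exp Y)=\gamma(\mf g_\eta)\sum_{X\in\mf g_\eta/G_\eta}a(\eta,X)\,\hat\iota_X(Y).
\]
We use the same notation for $\bH$.

\begin{prop}\label{prop:Fourier}
Let $a^\bH$ be such a function for $\bH$, invariant under $\bH(\bar F)$-conjugacy and supported on a $\G$-regular class.
Put
\[
a(\eta,X)=\sum_{(\epsilon,X')/\mathrm{st}}\Delta(\epsilon[X'],\eta[X])\,a^\bH(\epsilon,X').
\]
Then $\Tran\mc Fa^\bH=\mc Fa$.
\end{prop}

\begin{proof}
Fix $\eta$, and use a Borel pair preserved by $\eta$ to work in the abstract Cartan subgroup $\bT$.
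Let $W_\bH$ and $W_\eta$ be the Weyl groups of $\bH$ and $\G_\eta$, inside the group $W^\theta$.
Let $t\in\bT_\theta$ be the image of $\eta$.
A strongly regular element $\eta\exp Y$ defines, up to $W_\eta$, a point $\bar Y$ of $\mf t^\theta(\bar F)$ and a Galois action $\sigma\mapsto\sigma_Y$ which fixes $t$ and $\bar Y$.
Its norms are the classes of $w(t\exp\bar Y)$, for those $w\in W_\bH\backslash W^\theta$ with $w\sigma_Yw^{-1}\in W_\bH\sigma_\bH$ for all $\sigma$.

Let $w$ run over $W^\theta$ instead, with weight $|W_\bH|^{-1}$.
Label $w$ by two data: the coset $wW_\eta$, and the action $w\sigma_Yw^{-1}$ modulo the Weyl group of $\bH_{wt}$.
There are finitely many labels $i$.
A label which occurs for some $Y$ gives an element $\epsilon_i\in H$ with $\bH_{\epsilon_i}$ quasi-split, and a diagram joining $\epsilon_i$ to $\eta$ in the sense of \cite[\S3.2]{Wal08}.
For any $Y$, the $w$ with label $i$ yield the stable classes of the $Y'\in\mf h_{\epsilon_i}$ which correspond to $Y$ through this diagram.
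Each class is obtained $|W_{\epsilon_i}|$ times.
Hence, with $m_i=|W_{\epsilon_i}|/|W_\bH|$,
\begin{equation}\label{eq:descent}
\Tran\Phi(\eta\exp Y)=\sum_im_i\sum_{Y'/\mathrm{st}}\Delta_i(Y',Y)\,\Phi(\epsilon_i\exp Y'),
\end{equation}
where $\Delta_i(Y',Y)=\Delta(\epsilon_i\exp Y',\eta\exp Y)$ on corresponding pairs.

Near $0$, the function $\Delta_i$ is a Lie algebra transfer factor \cite[Th\'eor\`eme 3.9]{Wal08}.
It is invariant under scaling by $p^2$, by Lemma \ref{lem:factor} applied to a tame $\vartheta_\bH$.
So it is a transfer factor on all topologically nilpotent pairs, and we extend it by scaling.
The standard and non-standard transfers commute with the Fourier transform \cite{Wal97,Wal08,Ngo10}.
Combined as in \cite[\S8.4]{Oi26}, they give
\[
\gamma(\mf h_{\epsilon_i})\sum_{Y'/\mathrm{st}}\Delta_i(Y',Y)\sum_{X''\sim_{\mathrm{st}}X'}\hat\iota_{X''}(Y')=\gamma(\mf g_\eta)\sum_{X\in\mf g_\eta/G_\eta}\Delta_i(X',X)\,\hat\iota_X(Y).
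\]
Insert this into \eqref{eq:descent} for $\Phi=\mc Fa^\bH$.
The coefficient of $\gamma(\mf g_\eta)\hat\iota_X(Y)$ becomes $\sum_im_i\sum_{X'}\Delta_i(X',X)a^\bH(\epsilon_i,X')$.
By \eqref{eq:descent} at the point $\eta[X]$, this is $a(\eta,X)$.
\end{proof}

\section{Reduction to a twisted Levi subgroup}\label{sec:Levi}

\subsection{The Levi subgroup}
From now on $\phi$ is as in the introduction.
Put
\[
\hat\G^0=\Cent_{\hat\G}(\phi(P_F)),\qquad\mc C=\Cent_{\hat\bH}(\phi(I_F))^\circ,\qquad\hat\bL=\Cent_{\hat\G^0}(\mc C).
\]
Apply Section \ref{subsec:packets} to $\phi_\bH$.
It shows that $\mc C$ is a torus, that $\hat\G^0\supset\hat\bL$ are Levi subgroups, and that $(\hat\bL\cap\hat\bH)^\circ$ is the torus $\hat\bS_\bH$ attached to $\phi_\bH$.
Let $\bS$ be as in Section \ref{subsec:factors}.
Let $R_L\subset R_0\subset R$ be the sets of roots of $\bS$ dual to those of $\hat\bL\subset\hat\G^0\subset\hat\G$.
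The roots of $\bH$ all come from $R\smallsetminus R_L$.

The common fixed space of $\phi(u)$ and $\tilde s$ in the Lie algebra of $\hat\bL$ is $\mathrm{Lie}\,\mc C$, which is central.
A power of $\tilde s$ is central, since $\phi_\bH$ is discrete and $\bH$ is elliptic.
Therefore:
\begin{equation}\label{eq:pair}
\parbox{0.82\textwidth}{$\phi(u)$ and $\tilde s$ induce commuting automorphisms of finite order of $\hat\bL_{\ad}$, with no common nonzero fixed vector in its Lie algebra.}
\end{equation}

Let $\bC_+\subset\bC\subset\bS^\natural$ be the connected kernels of $R_0$ and $R_L$.
Let $\vartheta_+$ be the character of $S_{0+}$ given by $\phi|_{P_F}$.

\begin{lem}
There are $X_+$ and $X_0$ such that $\vartheta_+(\exp Y)=\psi(B(X_+,Y))$, and such that every $F$-rational admissible embedding maps $(\bC_+,\bC,X_+,X_0)$ to a frame.
\end{lem}

\begin{proof}
The character $\vartheta_+$ is $\theta$-invariant, so it is represented by some $X'\in\mf s^\natural$, which is unique modulo $\mf s^\natural_0$.
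We have $\val\alpha(X')\ge0$ if and only if $\alpha^\vee$ kills $\phi(P_F)$, that is, if and only if $\alpha\in R_0$.
So the component of $X'$ in the span of the coroots of $R_0$ lies in $\mf s_0$.
We remove it to obtain $X_+$.

If $\alpha\in R_0\smallsetminus R_L$, then $\alpha^\vee$ is nontrivial on $\mc C$.
Using an invariant inner product, we see that $\alpha$ is nontrivial on $X_*(\bC)^{I_F}$, hence on $\mf c_{0:0+}$.
Since $k$ is large, some point of $\mf c_{0:0+}$ is killed by none of these roots.
We lift it to $X_0$.
\end{proof}

We choose minimally ramified $\chi$-data, constant along rays, for three sets of weights: the restrictions of $R\smallsetminus R_0$ to $\bC_+$, those of $R_0\smallsetminus R_L$ to $\bC$, and those of $R_L$ to $\bS^\natural$.
We inflate them to $\bS^\natural$ and $\bS$.
On the second set they are unramified, because a ramified quadratic extension contains no unit of trace zero.

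Write $\phi=\Lj_{\bS,\G}\circ\phi_\vartheta$.
Each embedding $j_0$ gives a frame, hence a group $\bL$, whose dual is $\hat\bL$.
Put $\phi_\bL=\Lj_{\bS,\bL}\circ\phi_\vartheta$.
By \eqref{eq:factor}, we have $\phi=\Lj_{\bL,\G}\circ\phi_\bL$.

\subsection{The transfer is induced}
Fix $j_0$.
For $\eta\in\tilde L$, define a measure on $\mf l_\eta$ by
\begin{equation}\label{eq:mu}
\mu_\eta=\gamma(\mf l_\eta)\sum_j\tilde\vartheta_j(\eta)\int_{\mf s^\natural_{0+}}\Delta_{\mf l/\mf s}(\eta[jZ])\,\beta_{jZ}\,dZ.
\end{equation}
Here $j$ runs over the $L_\eta$-classes of $F$-rational $\bL(\bar F)$-conjugates of $j_0$ with $\eta\in\tilde S_j$, and the orbits are those of $L_\eta$.

\begin{prop}\label{prop:induced}
The family $\mu$ is cuspidal.
There is a constant $c$ such that $\Theta_{\phi,s}=c\sum I(\mu)$, where the sum is over the $G$-conjugacy classes of the elements $j_0(X)$.
\end{prop}

\begin{proof}
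The torus $\bS^\natural$ is anisotropic modulo $\bZ_\G$.
Together with Lemma \ref{lem:factor}, this gives condition (1) of Definition \ref{defn:family} and the first part of (2).
For the rest, we treat separately each stable class of embeddings $j$ in $\bL_\eta$.
Let $\mf t$ be the intersection of $j(\mf s^\natural)$ with the derived algebra of $\mf l_\eta$.
As $\hat\bS_\bH^{I_F,\circ}=\mc C$ is central in $\hat\bL$, the corresponding torus has no unramified part.
So $\mf t_0=\mf t_{0+}$.

As $\hat\bL^{\tilde s,\circ}$ is a torus, no coroot of $\bL_\eta$ kills $s$.
So $s$ defines an endoscopic group of $\bL_{\eta,\sco}$ which is a torus with Lie algebra $\mf t$.
By \eqref{eq:kappa}, the coefficient of $\beta_{jZ}$ in \eqref{eq:mu} is a constant multiple of the transfer factor for this endoscopic group.
Thus the derived part of our measure is the transfer of a Haar measure on $\mf t_{0+}$.
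By \cite{Wal97,Ngo10}, its Fourier transform is a multiple of the transfer of a Haar measure on $\mf t_0=\mf t_{0+}$.
Hence $\mu$ is cuspidal.

Let $Z\in\mf s^\natural_{0+}$ be such that $X+Z$ is regular in $\mf g$.
No root of $\bH$ comes from $R_L$, so Theorem \ref{thm:FKS} applies to $\phi_\bH$ with the element $X+Z$.
It gives $|D_H|^{1/2}S\Theta_{\phi_\bH}=c\,\mc Fa^\bH$, where $a^\bH(\epsilon,X+Z)=(\vartheta_\bH\Delta_{\mf h/\mf s_\bH})(\epsilon[X+Z])$.
An element of $\mf g$ corresponding to $X+Z$ is $j(X+Z)$ for a unique $F$-rational admissible $j$.
So the sum which defines $a$ in Proposition \ref{prop:Fourier} has a single term, and Lemma \ref{lem:factor} gives
\[
\Theta_{\phi,s}(\eta\exp Y)=c\,\gamma(\mf g_\eta)\sum_{\{j\,\mid\,\eta\in\tilde S_j\}/G_\eta}\tilde\vartheta_j(\eta)\,\Delta_{\mf g/\mf s}\bigl(\eta[j(X+Z)]\bigr)\,\hat\beta_{j(X+Z)}(Y).
\]
The left-hand side does not depend on $Z$.
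Average over $Z$, and group the $j$ according to $j(X)$.
Omitting $j$ from the notation, we have $\gamma(\mf g_\eta)=\gamma(\mf l_\eta)\gamma(\mf m^\eta)$ and
\[
\Delta_{\mf g/\mf s}(\eta[X+Z])=\Delta_{\mf l/\mf s}(\eta[Z])\,\Delta_{\mf n}(\eta[X_+]),\qquad
\beta_{X+Z}=\int_{G_\eta/L_\eta}h_*(X+\beta_Z)\,d\beta_X(h).
\]
The first equality holds because the $\chi$-data are tame, and unramified on $R_0\smallsetminus R_L$.
The second holds because $|\alpha(X+Z)|=|\alpha(X)|$ for $\alpha\notin R_L$.
This proves the formula on the bounded set.
Since $\bH$ is elliptic, both sides vanish outside it.
\end{proof}

\section{Rigidity}\label{sec:rigid}

\subsection{Commuting pairs}
Let $\mc M$ be a complex adjoint semisimple group, and $\ms x_0$, $\ms y_0$ commuting pinned automorphisms.
Let $\ms x\in\mc M\ms x_0$ and $\ms y\in\mc M\ms y_0$ commute.
The commutator of their lifts to $\mc M_\sco\rtimes\Z^2$ has a well-defined class $c(\ms x,\ms y)$ in the coinvariants $Z(\mc M_\sco)_{\Z^2}=H^2(\Z^2,Z(\mc M_\sco))$.

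\begin{lem}\label{lem:pair}
Suppose that $\ms x$ and $\ms y$ are automorphisms of finite order with no common nonzero fixed vector in $\mathrm{Lie}\,\mc M$.
Let $(\ms x',\ms y')$ be a commuting pair in the same cosets, with $c(\ms x',\ms y')=c(\ms x,\ms y)^{\pm1}$.
Then all lifts of $\ms x$ and $\ms x'$ to $\mc M_\sco\ms x_0$ are conjugate under $\mc M_\sco$.
\end{lem}

\begin{proof}
Let $\mc M_1$ be a simple factor, and $\Sigma\subset\Z^2$ its stabilizer.
Abelian subgroups of $\mathrm{Out}(\mc M_1)$ are cyclic.
So $\Sigma$ has a basis $a,b$ with $a$ inner on $\mc M_1$, and these have no common fixed vector.
A semisimple automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector \cite{Ste68}.
Hence the fixed space of $a$ is a Cartan subalgebra, and $a=\exp(2\pi iv)$ with $v$ in the interior of an alcove.

Composing $b$ with a translation by a coweight, we get an automorphism of this alcove whose only fixed point is $v$.
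It therefore permutes the vertices transitively.
This forces $\mc M_1=\mathrm{PGL}_n$, with $b$ a rotation of order $n$ and $v$ the barycenter.
So $\Sigma$ acts by inner automorphisms, and the commutator of $a$ and $b$ in $\mathrm{SL}_n$ generates $\mu_n$.

This commutator is the image of $c(\ms x,\ms y)$ in $H^2(\Sigma,\mu_n)$.
So, for either of our two pairs, every basis of $\Sigma$ has a commutator generating $\mu_n$.
If $\ms x^d$ is the first power which stabilizes $\mc M_1$, then it is part of a basis of $\Sigma$.
Hence each of its lifts to $\mathrm{SL}_n$ is conjugate to its multiples by $\mu_n$, and has characteristic polynomial $T^n+(-1)^n$.
The same holds for $\ms x'^d$.
A conjugacy class in $\mc M_\sco\ms x_0$ is determined by the classes of these $d$-th powers in the simple factors, so the lemma follows.
\end{proof}

\subsection{The representations occurring in $f_y$}\label{subsec:inertial}
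Let $\bM$ be a tame reductive group, $y$ a point of its building, and $\rho$ an irreducible representation of $M_{y,0}/M_{y,0+}$.
Then $\rho$ occurs in the Deligne--Lusztig cohomology of some pair $(\bT,\vartheta_0)$, where $\bT\subset\bM$ is maximally unramified, $y\in\mc B(\bT)$, and $\vartheta_0$ is a depth-zero character of $T$.
Put
\[
\lambda(\rho)=\Lj_{\bT,\bM}\circ\phi_{\vartheta_0}|_{I_F}.
\]
By \cite[\S6]{DL76}, the reduction of the pair is unique up to geometric conjugacy.
So the conjugacy class of $\lambda(\rho)$ depends only on $\rho$.
By functoriality for tori, $\lambda$ is compatible with automorphisms, with twists by characters, and with restriction to $\bM_\sco$.

\begin{prop}\label{prop:rigid}
Let $\mu$ be the family \eqref{eq:mu}, and let $\rho$ occur in $f_y$.
Then there are a maximally unramified torus $\bT\subset\bL$ with $y\in\mc B(\bT)$ and a depth-zero character $\vartheta_0$ of $T$ such that:
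\begin{enumerate}
\item $\rho$ occurs in some degree in the Deligne--Lusztig induction of $\vartheta_0|_{T(y)}$ to $L(y)/L_{y,0+}$;
\item the parameter $\phi_0=\Lj_{\bT,\bL}\circ\phi_{\vartheta_0\psi_+}$ is conjugate to $\phi_\bL$ on $I_F$;
\item if $\phi$ is discrete for $\G$, then $\phi_0$ is conjugate to $\phi_\bL$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the center.}
For topologically semisimple $z\in Z_\bL$, formula \eqref{eq:mu} gives $\mu_{z\eta}=\vartheta(z)\mu_\eta$.
So $Z_\bL\cap L(y)$ acts on $\rho$ by $\vartheta\psi_+^{-1}$.
A constituent of $\rho|_{L_{y,0}}$ occurs in the cohomology of the Deligne--Lusztig variety of some $\bT$.
By Frobenius reciprocity, there is a character of $T(y)$ for which (1) holds.
We extend it to a character $\vartheta_0$ of $T$ such that
\begin{equation}\label{eq:central}
\vartheta_0\psi_+=\vartheta\quad\text{on }Z_\bL.
\end{equation}

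\emph{Step 2: equivariance.}
Put $\bZ=\bZ_{\bL_\sco}^\theta$ and $\bL_\flat=\bL_\sco/\bZ$.
The group $L_\flat$ acts on $\tilde L$ by conjugation.
By \eqref{eq:kappa}, the family $\mu$ transforms under it by the character
\[
\omega\colon L_\flat\to H^1(F,\bZ)\xrightarrow{\langle\,\cdot\,,s\rangle}\mathbb{C}^\times.
\]
The dual group of $\bL_\flat$ is $\hat\bL_\sco/(1-\hat\theta)Z(\hat\bL_\sco)$.
Tate duality is compatible with connecting maps.
So the parameter $a\colon W_F\to Z(\hat\bL_\sco)_{\hat\theta}$ of $\omega$ is, up to inversion, the coboundary of a lift of $s$; compare \cite[I.2.7]{MW16}.
This coboundary is the commutator of lifts of $\tilde s$ and $\phi(w)$, as one sees by writing $\phi(w)$ as the product of an element of $\hat\bS$ and a $\hat\theta$-fixed element.
In particular, $a(u)$ represents $c(\phi(u),\tilde s)^{\pm1}$.

\emph{Step 3: inertia modulo the center.}
Embed $\bZ$ in a tame induced torus $\mathbf D$, and put $\bL'=(\bL_\sco\times\mathbf D)/\bZ$, so that $\bL'/\mathbf D=\bL_\flat$.
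Let $\rho_1$ be a constituent of the restriction of $\rho$ to $(L_\sco)_{y,0}$.
For some $\delta\in\tilde L(y)$, it occurs in the function $f'(l)=f_y(l\delta)$ on $(L_\sco)_{y,0}$.
Extend $f'$ by zero to $L'_{y,0}$, and let $\delta$ act on $\bL'$, trivially on $\mathbf D$.
By Step 2,
\[
f'(h\,l\,\delta(h)^{-1})=\omega(h)f'(l)\qquad(h,l\in L'_{y,0}).
\]
Each isotypic component of $f'$ satisfies the same equation.
So $\rho_1$ lies in an irreducible representation $\rho'$ of $L'_{y,0}/L'_{y,0+}$ with $\rho'\circ\delta\cong\rho'\otimes\omega^{\pm1}$.
Put $\ms x'=\lambda(\rho')(u)$.
Then there is $g\in\hat\bL'$ with
\[
g\,\hat\theta(\ms x')\,g^{-1}=a(u)^{\pm1}\ms x'.
\]
The image of $g$ in $\hat\bL'/\hat\bL_\flat=\hat{\mathbf D}$ is fixed by $u$.
As $\mathbf D$ is induced, $\hat{\mathbf D}^u$ is connected, so this image lifts to $Z(\hat\bL')^u$.
We may therefore take $g\in\hat\bL_\flat$.
Since $\hat\theta$ is trivial on $Z(\hat\bL')^\circ$, we may also multiply $\ms x'$ by a central element and assume that $\ms x'\in\hat\bL_\flat\rtimes u$.
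The equation now says that $c(\ms x',g\hat\theta)=c(\phi(u),\tilde s)^{\pm1}$.

The images of $\ms x'$ and $\phi_0(u)$ in $\hat\bL_{\ad}\rtimes u$ are both conjugate to $\lambda(\rho_1)(u)$.
By \eqref{eq:pair} and Lemma \ref{lem:pair}, all lifts to $\hat\bL_\sco\rtimes u$ of the images of $\phi_0(u)$ and $\phi_\bL(u)$ are conjugate.

\emph{Step 4: conclusion.}
Embed $\bL$ in a tame group $\bL_1$ with the same derived group and with connected center.
By \eqref{eq:central}, we can extend $\vartheta_0\psi_+$ and $\vartheta$ to the corresponding maximal tori of $L_1$ so that they agree on $Z_{\bL_1}$.
We get lifts $\phi_0'$ and $\phi'$ of $\phi_0$ and $\phi_\bL$.
The Langlands--Shelstad cochains take values in the derived group of $\hat\bL_1$, which is $\hat\bL_\sco$.
So, after conjugation, $\phi_0'=b\phi'$, where $b$ is a cocycle with values in $\hat\bL_\sco$ for the action through $\phi'$.

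On $P_F$, the cocycle $b$ is a homomorphism to $Z(\hat\bL_\sco)$, hence is trivial.
By Step 3 we may arrange that $b(u)=1$.
This proves (2).
The value of $b$ at a Frobenius element now lies in $\hat\bL_\sco^{\phi(u)}$, which is connected \cite[Theorem 8.1]{Ste68}.
If $\phi$ is discrete, this group is a torus on which Frobenius has finitely many fixed points.
Then $b$ is a coboundary, which proves (3).
\end{proof}

\section{Twisted endoscopic character relation}\label{sec:TECR}

By Propositions \ref{prop:TCF} and \ref{prop:induced}, the distribution $\Theta_{\phi,s}$ is a finite combination of distributions $\Ind(R(f_y)\tr\kappa_y)$.
The function $R(f_y)$ is a combination of twisted characters of representations $R^i(\rho)$, with $\rho$ occurring in $f_y$.
Let $(\bT,\vartheta_0)$ be attached to $\rho$ by Proposition \ref{prop:rigid}.
The torus $\bT$ is also maximally unramified in $\G^0$, since $\bL$ is the centralizer in $\G^0$ of an unramified torus.
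The transitivity of Deligne--Lusztig varieties and the K\"unneth formula give:
\begin{equation}\label{eq:Kunneth}
\parbox{0.82\textwidth}{every constituent of the representation $R^i(\rho)$ of $\ms G$ occurs in some degree in the Deligne--Lusztig induction of $\vartheta_0|_{T(y)}$ to $\ms G$.}
\end{equation}
By \eqref{eq:factor}, we also have $\Lj_{\bT,\G}\circ\phi_{\vartheta_0\psi_+}=\Lj_{\bL,\G}\circ\phi_0$.

\subsection{Discrete parameters}
\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:rigid}(3), the parameter $\Lj_{\bT,\G}\circ\phi_{\vartheta_0\psi_+}$ is conjugate to $\phi$.
So Corollary \ref{cor:compare} and \eqref{eq:Kunneth} show that $\cInd_K^G(R^i(\rho)\otimes\kappa_y)$ has finite length, with all constituents in $\Pi_\phi$.
An extension of $\rho$ to $\ms L^\dagger$ makes it a representation of $\tilde G$, whose twisted character is $\Ind(\tr R^i(\rho)\cdot\tr\kappa_y)$.
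This is a combination of twisted characters of its $\theta$-stable constituents.
We obtain the theorem as an identity of distributions.
Both sides are locally constant on the strongly regular set, so it holds there pointwise.
\end{proof}

\subsection{Arbitrary parameters}
We recall the inertial parameter of \cite{CF26a}.
Write a supercuspidal representation by means of the twisted Yu construction.
Choose an elliptic pair $(\bT,\vartheta)$ which represents its generic characters, and whose Deligne--Lusztig induction contains its depth-zero part.
The inertial parameter is $\Lj_{\bT,\G}\circ\phi_\vartheta|_{I_F}$, formed with the $\chi$-data $\chi''$ of \cite{FKS23}.
For other irreducible representations one passes to the cuspidal support.

\begin{lem}\label{lem:type}
Let $y\in\mc B(\G^0)$.
Let $\rho$ be an irreducible representation of $\ms G^\circ(k)$ which occurs in the Deligne--Lusztig cohomology of $(\bT,\vartheta_0)$.
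If an irreducible representation $\pi$ of $G$ contains the representation $\rho\otimes\kappa_y$ of $G^0_{y,0}K^1$, then its inertial parameter is $\Lj_{\bT,\G}\circ\phi_{\vartheta_0\psi_+}|_{I_F}$.
\end{lem}

\begin{proof}
By \eqref{eq:factor} for $\G^0$ and Section \ref{subsec:inertial}, the asserted parameter depends only on the geometric Lusztig series of $\rho$.

Suppose first that $\rho$ is cuspidal and $\bT$ is elliptic in $\G$, so that $\pi$ is supercuspidal.
Let $\varepsilon_y$ be the character of \cite{FKS23}.
Let $\zeta$ be the character of $T$ by which $\vartheta$ changes when our $\chi$-data are replaced by $\chi''$.
We must show that $\varsigma_y=\varepsilon_y\zeta$ on $T$.
These three characters have order dividing $4$.
As $k$ is large, we can choose a depth-zero character $\vartheta_1$ such that $\vartheta_1^4|_{T_0}$ has trivial stabilizer in the rational Weyl group of $\bT$ in $\G^0$.
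Corollary \ref{cor:compare} says that $\vartheta_1\varsigma_y\psi_+$ and $\vartheta_1\varepsilon_y\zeta\psi_+$ give the same representation under Yu's original construction.
So they are conjugate under this Weyl group \cite[\S3.7]{Kal19a}.
Taking fourth powers shows that the conjugating element is trivial, as required.

In general, let $(\ms M,\rho')$ be the cuspidal support of $\rho$.
Lift the split center of $\ms M$ to a split torus $\mathbf A\subset\G^0$, and put $\bM=\Cent_\G(\mathbf A)$.
Let $y'$ be the translate of $y$ by a small generic vector in $X_*(\mathbf A)\otimes\mathbb{R}$.
The reductive quotient at $y'$ is $\ms M$, and $V_y=U\oplus V_{y'}\oplus U^*$ with $U$ isotropic.
The group $G^0_{y',0}$ acts on the $U$-fixed vectors of $\omega_{V_y}$ by $\sgn\det_U\otimes\,\omega_{V_{y'}}$ \cite{Ger77}.
We have $w_y=w_{y'}\sgn\det_U$ by \eqref{eq:Weil}.
Since the function $A$ does not depend on the point, Lemma \ref{lem:sign} gives $\varsigma_y\sgn\det_U=\varsigma_{y'}$.
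Hence $\pi$ contains $\rho'\otimes\kappa_{y'}$.

By \cite[\S7]{KY17} (see also \cite{AFMO24}), this representation is a cover of its restriction to $M$.
So the cuspidal support of $\pi$ is a representation of $M$ containing that restriction.
Let $\kappa^\bM$ be constructed in $\bM$ with the same $X_+$ and $\chi$-data.
We may replace $(\bT,\vartheta_0)$ by a pair which is attached to $\rho'$ and is elliptic in $\bM$.
The complement of the Lie algebra of $M$ in $\mf g$ is a sum of two $T$-stable isotropic subspaces, so it contributes nothing to the Weil indices.
By Lemma \ref{lem:sign}, the restriction of $\kappa_{y'}$ is therefore the twist of $\kappa^\bM$ by a character which is given on $T_0$ by $\prod_\alpha\chi_\alpha\circ\alpha$.
The product is over the $\Gamma\times\{\pm1\}$-orbits of roots outside $\bM$, all of which are asymmetric.
This is also the character by which $\vartheta$ changes when the $\chi$-data outside $\bM$ are replaced by trivial ones (Section \ref{subsec:chi}).
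With trivial $\chi$-data, $\Lj_{\bM,\G}$ is the standard embedding.
The lemma now follows from the first case, applied to $\bM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $e$ be the Bernstein projector onto the representations with inertial parameter $\phi|_{I_F}$.
Consider one of the representations $\mc P=\cInd_K^G(R^i(\rho)\otimes\kappa_y)$.
By \eqref{eq:Kunneth}, Proposition \ref{prop:rigid}(2) and Lemma \ref{lem:type}, all its irreducible quotients have inertial parameter $\phi|_{I_F}$.
As $\mc P$ is finitely generated, $e$ acts on it as the identity.

Let $f\in C_c^\infty(\tilde G)$ satisfy $e*f=0$.
Then $f$ acts by zero on each $\mc P$.
Each term of the sum which defines $\Ind(R(f_y)\tr\kappa_y)(f)$ is a combination of traces of diagonal blocks of these operators, and so vanishes.
Hence $\Theta_{\phi,s}(f)=0$.
The theorem follows from the linear independence of twisted characters.
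\end{proof}

\end{document}
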